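# Tagged skein algebras and cluster compatibility at punctures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Pylyavskyy proved that the span of tagged SL_k tensor diagram invariants on a punctured surface is an algebra. They expected it to be the upper cluster algebra. We prove this, with frozen variables inverted, for all k and all their surfaces with nonempty boundary. If there are at least two boundary marked points, it is also the ordinary cluster algebra. We also prove their P-cluster conjecture and the "only if" half of their compatibility conjecture. Finally, we disprove their conjecture on decorated ordered set partitions for closed surfaces when k is composite.

## 1. Introduction

Let G = SL_k with k ≥ 2. Let Σ be a connected marked surface with h ≥ 1 punctures and a marked point on each boundary component. As in [FP], we exclude the once-punctured monogon and spheres with at most two punctures. Write S_{g,h} for the closed surface of genus g with h punctures.

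The moduli space of decorated twisted G-local systems on Σ has a cluster structure [FG]. Let 𝒜 ⊆ 𝒰 be its cluster algebra and upper cluster algebra over ℂ, with frozen variables inverted. Let δ be the product of the frozen variables.

Rescaling the affine flags at the punctures grades these algebras by P^h, where P is the weight lattice of G. The group W = (S_k)^h acts birationally on the moduli space [GS].

Let Sk be the span of the invariants [T] of tensor diagrams T. The functions w·[T], for w ∈ W, are the *tagged* invariants. In a *pseudotagged* invariant, each leg at a puncture may be acted on by a different element of W. Pseudotagged invariants span an algebra Sk^⋈.

### Previous results

- The flattening theorem [FP, Theorem 9.1] says that tagged invariants span Sk^⋈. The equality of Sk^⋈ with the upper cluster algebra is left open in [FP, Remark 9.2].
- The P-cluster conjecture [FP, Conjecture 5.4] and the compatibility conjecture [FP, Conjecture 8.20] are checked there, for k ≥ 3, only in examples of finite mutation type. As a result, [FP, Theorem 7.3] applies only to a "good part" of the exchange graph.
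- For **unpunctured** surfaces with at least two marked points, Ishibashi, Oya and Shen [IOS] proved that 𝒜 = 𝒰 and identified this ring with the functions on the moduli space. The recent quantum SL_k results of [CHW] also assume there are no interior punctures.
- For **k = 2**, compatibility is described in [FST]. Muller [Mu] proved 𝒜 = 𝒰 when there are at least two boundary marked points. Tagged skein algebras of punctured surfaces are identified with upper or ordinary cluster algebras in [Li, Be].

To my knowledge, the following results are new for k ≥ 3.

### Results

The first theorem strengthens the flattening theorem by identifying the algebra that tagged invariants span. It also extends the type A case of [IOS] to punctured surfaces.

**Theorem A.** *Suppose ∂Σ ≠ ∅. Then*

$$\mathrm{Sk}^{\bowtie}[\delta^{-1}]=\mathcal U .$$

*For λ dominant and w ∈ W, the weight space 𝒰_{wλ} is spanned by the elements δ^{-n} w·[T], where n ≥ 0 and T is a planar diagram of weight λ. If Σ has at least two boundary marked points, then*

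$$\mathcal A=\mathrm{Sk}^{\bowtie}[\delta^{-1}]=\mathcal U .$$

The next two theorems allow closed surfaces. They also hold for the Grassmannian version of the cluster algebra defined in [FP]. Call (k,Σ) *exceptional* if k = 2 and Σ is S_{g,1} or S_{0,3}. A *root* means a root of G^h.

**Theorem B.** *Suppose (k,Σ) is not exceptional. Let x, y belong to a cluster C, and let β be a root with*

$$\langle \mathrm{wt}\,x,\beta^\vee\rangle>0>\langle \mathrm{wt}\,y,\beta^\vee\rangle .$$

*Then these two numbers are 1 and −1, and y = s_β·x. Every other z ∈ C satisfies ⟨wt z, β^∨⟩ = 0.*

**Corollary.** *The P-cluster conjecture holds for all k and Σ. That is, at each puncture:*

- *any two weights of a cluster lie in a common closed Weyl chamber or are root-conjugate;*
- *each member of a root-conjugate pair occurs only once.*

*Hence [FP, Theorem 7.3] holds for the whole exchange graph.*

Here λ and μ are *root-conjugate* if μ = s_βλ = λ − β for a root β.

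For a cluster variable x, let x⁺ be its unique W-translate of dominant weight.

**Theorem C.** *Suppose (k,Σ) is not exceptional. Distinct cluster variables x_1,…,x_s lie in a common cluster if and only if the following hold.*

1. *The variables x_i⁺ lie in a common cluster.*
2. *If x_i⁺ ≠ x_j⁺, then wt x_i and wt x_j lie in a common closed chamber.*
3. *If x_i⁺ = x_j⁺ and i ≠ j, then x_j = s_β·x_i for a root β with ⟨wt x_i, β^∨⟩ = 1.*
4. *In case (3), x_j/x_i has at most a simple pole along x_i = 0 when expanded in a cluster containing x_i.*

For tagged diagram invariants, (1)–(3) are the three conditions of [FP, Conjecture 8.20]. So the "only if" half of that conjecture holds. The "if" half reduces to showing that (4) is automatic, which I do not prove.

Fraser and Pylyavskyy attach to each good cluster a decorated ordered set partition of {1,…,k} at every puncture. For closed surfaces, they show that these cannot all have one block. They conjecture that this is the only restriction [FP, Conjecture 7.4].

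**Theorem D.** *Let Σ be closed and k ≥ 3. For every cluster, the sizes of all blocks at all punctures have greatest common divisor 1. In particular, [FP, Conjecture 7.4] is false for every composite k.*

Theorem A does not cover closed surfaces or the Grassmannian version. It expresses cluster variables as linear combinations of tagged webs, not as single webs, so [FP, Conjecture 8.18] is not settled here.

## 2. Preliminaries

### Conventions

Let N ⊂ G be the group of upper unitriangular matrices. An affine flag F ∈ G/N is a sequence F_{(j)} = v_1∧⋯∧v_j coming from a unimodular basis. Its *Plücker coordinates* are the coordinates of the tensors F_{(j)}.

A triangulation is *regular* if it has no self-folded triangle. Each regular triangulation gives a seed. Its variables are F_{(a)}∧F′_{(b)}∧F″_{(c)} with a+b+c = k, where F, F′, F″ are the flags at the corners of a triangle.

An edge e from m to m′ carries the variables

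$$x_{e,j}=F_{m,(j)}\wedge F_{m',(k-j)},\qquad 1\le j<k .$$

These are frozen when e is a boundary interval. A cluster C consists of the mutable variables of a seed. Let L_C be the Laurent polynomial ring in C and the frozen variables, so that 𝒰 = ⋂_C L_C.

### A formula for the Weyl group action

Let α be the i-th simple root at a puncture with flag F and monodromy u. Let Z_α be the (i,i+1) entry of u in a basis representing F. This is the function 𝒲_i of [FP, §4]. It is regular on the moduli space, has weight −α, and is a Laurent polynomial in the initial variables.

The reflection s_α multiplies F_{(i)} by Z_α and changes nothing else. So s_α·f = Z_α^{⟨λ,α^∨⟩}f whenever f has weight λ.

For γ = Σ n_α α in the root lattice, put Z^γ = ∏ Z_α^{n_α}. Induction on the length of w gives

$$w\cdot f=Z^{\lambda-w\lambda}f\qquad\text{if }\mathrm{wt}\,f=\lambda. \tag{1}$$

In particular, w·f has weight wλ and depends only on f and wλ. This shows that x⁺ is well defined.

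### Results used

**(F1)** Unless (k,Σ) is exceptional, W acts by field automorphisms that permute the clusters. This holds in both versions of the cluster algebra. See [GS, Theorem 1.2] and [FP, Lemma 4.5, Proposition 4.6].

**(F2)** Every cluster variable is a Laurent polynomial over ℤ in every seed, with no frozen variable in the denominator [FWZ, §3.3].

**(F3)** Call two cluster variables *compatible* if they lie in a common cluster. Pairwise compatible variables all lie in one cluster. If x ∈ C and z ≠ x is a cluster variable, then x and z are compatible if and only if the expansion of z in C has no pole along x = 0 [CL].

**(F4)** The ring ℂ[G/N] has a cluster structure whose initial variables are the Plücker coordinates P_I indexed by intervals I. Every Plücker coordinate is a cluster or frozen variable [FWZ, §6.5].

**(F5)** For λ dominant, the sections of the line bundle L_λ on T^*(G/B) are generated over ℂ[𝔤] by H⁰(G/B, L_λ) [Br, Proposition 2.6].

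For the last result, suppose the frozen variables of a boundary interval E are nonzero. Its two flags then determine a unimodular basis, the *frame* of E. In this basis one flag is standard and the other spans the opposite coordinate flag. The *Wilson line* of a path between boundary intervals is its parallel transport, written in their frames.

**(F6)** Let Σ° be a connected, triangulable, unpunctured surface with at least two marked points.

- (a) The algebra 𝒰(Σ°) is the ring of regular functions on the part of the moduli space where all frozen variables are nonzero [IOS, §4].
- (b) Take a simple path between distinct boundary intervals E and E′. The entries of its Wilson line lie in the ring generated by the cluster variables, the frozen variables, and the inverses of the frozen variables of E and E′. This follows from the formula for minors in [IOS, Proposition 4.12].

## 3. Proofs of Theorems B, C and D

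Let L_C^ℤ ⊂ L_C be the Laurent polynomial ring over ℤ.

**Lemma 1.** *A cluster variable z that is a unit of L_C^ℤ belongs to C.*

*Proof.* Cluster variables have subtraction-free expressions, so z is a Laurent monomial with coefficient +1. Write z = m∏_{x∈C} x^{a_x}, where m is a Laurent monomial in the frozen variables.

Suppose a_x < 0, and let xx′ = M + M′ be the exchange relation at x. In the mutated seed, z is a Laurent monomial times (M+M′)^{a_x}. Since M+M′ is not a unit over ℤ, this contradicts (F2). So every a_x ≥ 0.

Choose a cluster C′ containing z. Each x with a_x > 0 divides the unit z in L_{C′}^ℤ, so it is a unit there. By the previous paragraph, x is a monomial whose exponents on C′ are nonnegative. These exponents are not all zero, since x is algebraically independent of the frozen variables.

Comparing total degrees in C′ gives Σ a_x = 1. Thus z = mx for some x ∈ C. Applying (F2) to z in C and to x in C′ gives m = 1. ∎

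**Proof of Theorem B.** Write s = s_β, and let the two pairings be a > 0 and −b < 0. By (1),

$$\frac{s\cdot x}{x}=(Z^\beta)^{a},\qquad \frac{s\cdot y}{y}=(Z^\beta)^{-b}.$$

Hence

$$(s\cdot x)^b\,(s\cdot y)^a=x^b\,y^a. \tag{2}$$

By (F1) and (F2), s·x and s·y are cluster variables in L_C^ℤ. By (2) they are units, so Lemma 1 puts them in C.

The elements of C are algebraically independent, and s·x ≠ x because their weights differ. So (2) forces s·x = y, s·y = x and a = b. Then (Z^β)^a = y/x. This is not a proper power in the fraction field of L_C, so a = 1.

If z ∈ C pairs positively with β^∨, apply the same argument to z and y to get z = s·y = x. Likewise, only y pairs negatively. ∎

We will use one elementary observation. If no coroot takes strictly opposite signs on λ and μ, then they lie in a common closed chamber. Indeed, any closed chamber containing λ+μ contains both.

**Proof of the Corollary.** Suppose the weights of x, y ∈ C at a puncture lie in no common closed chamber. Then some coroot at that puncture takes opposite signs on them. By Theorem B they are root-conjugate. Any root-conjugate pair takes opposite signs on a coroot, so the last assertion of Theorem B gives multiplicity one.

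The exceptional cases are immediate. On S_{g,1}, all cluster variables have weight 2ω_1. On S_{0,3}, the quiver has no arrows. Each cluster then has exactly two nonzero weights at each puncture, and each is ±ω_1. ∎

**Proof of Theorem C.** By (F3), it suffices to consider two distinct variables x and y.

Suppose they are compatible. If their weights lie in a common closed chamber, a single w ∈ W sends x, y to x⁺, y⁺. These are then distinct and compatible, so (1)–(4) hold. Otherwise Theorem B gives y = s_β·x with ⟨wt x, β^∨⟩ = 1. Then x⁺ = y⁺ and (1)–(3) hold. Condition (4) follows from (F3).

Conversely, assume (1)–(4). If x⁺ ≠ y⁺, then by (2) a single w sends the compatible pair x⁺, y⁺ to x, y. If x⁺ = y⁺, then (4) says that y has no pole along x = 0, and (F3) applies. ∎

To compare with [FP, Conjecture 8.20], note that x = w·[T] has x⁺ = [T]. The tags of x at a puncture form the chain of upper level sets of its weight there. So a union of two tagged diagrams is tagged exactly when their weights lie in a common closed chamber.

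**Remark.** Condition (4) is not a formal consequence of (1) and (F1). Take the quiver with two arrows a→b and single arrows from b to each of u, v and from each of u, v to each of a, c. Give u, v degrees 1, −1 and the other vertices degree 0. The transposition of u and v has the form (1) with Z = v/u.

Mutating at v, c, a, b in this order produces variables v′, c′, a′, b′ of degree 1, and

$$Z=\frac{b}{uv'}+\frac{(u+bv')(bu+v')}{a'c'uv'},\qquad b=\frac{a'+c'}{b'}.$$

So Z has a double pole along b′ = 0. Any proof that (4) is automatic must use more about the Fock–Goncharov quivers.

**Proof of Theorem D.** By [FP, Lemmas 5.3 and 6.7], each non-singleton block B at a puncture comes from a family of variables in the cluster C. Their weights at that puncture are ν + εe_a for a ∈ B, where ε = ±1 and ν is constant on B.

Suppose d > 1 divides every block size, so that d divides k. Choose a block B and two variables x, y in its family. By Theorem B, y = s_β·x for a root β supported in B.

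Let γ be a root supported in any other block, at any puncture. Then γ^∨ takes both signs on C. It takes the same value on x and y, because γ is orthogonal to β. By Theorem B, that value is 0.

Thus wt x is constant on every block other than B. The sum of all its coordinates, over all punctures, is therefore ±1 modulo d.

On a closed surface this sum is 0 modulo k for every initial variable, since a+b+c = k. The same then holds for every cluster variable, a contradiction.

If k = dl with d, l > 1, no cluster has l blocks of size d at every puncture. Conjecture 7.4 of [FP] predicts that such a cluster exists. ∎

## 4. Tensor diagrams and regular functions

From now on ∂Σ ≠ ∅, and we use the Fock–Goncharov version. Trivializing the tangent bundle identifies twisted local systems with ordinary ones. This changes the formulas below only by signs, which we suppress.

The fundamental group of the punctured surface is free on loops around the punctures and ℓ further loops, for some ℓ ≥ 0. Transport all flags to a base point along chosen paths. The moduli space becomes the quotient of

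$$Y=G^{\ell}\times(G/N)^n\times X^h,\qquad X=\{(u,F)\in G\times G/N: uF=F\},$$

by G, where n is the number of boundary marked points.

The variety Y is smooth, irreducible and quasi-affine. It is dominated by a product of copies of G and N, so its invertible regular functions are constant. Put 𝒪 = ℂ[Y]^G, and let 𝒪⁺ be the sum of its dominant weight spaces.

**Lemma 2.**

1. *Every element of 𝒪⁺ is a polynomial in the entries of monodromy matrices and the Plücker coordinates of the flags.*
2. *Sk = 𝒪⁺.*
3. *Sk^⋈ = Σ_{w∈W} w·𝒪⁺.*

*Proof.* (1) The ring ℂ[Y] is the tensor product of the rings of its factors. Matrix entries generate ℂ[G], and Plücker coordinates generate ℂ[G/N].

The map u ↦ log u is polynomial on unipotent matrices. It identifies the weight λ part of ℂ[X] with H⁰(T^*(G/B), L_λ). For λ dominant, (F5) shows that this space consists of polynomials in the entries of u and the Plücker coordinates of F.

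(2) Diagram invariants are regular and have dominant weight, so Sk ⊆ 𝒪⁺.

For the converse, G is reductive, so the polynomial in (1) can be chosen G-invariant. By the first fundamental theorem of invariant theory, it is a linear combination of complete contractions of the tensors F_{m,(j)}, the monodromies, the volume form and its dual.

Each contraction is the invariant of a tensor diagram, obtained by drawing every monodromy as a strand along its loop. A trace is drawn using one coevaluation and one evaluation.

(3) Tagged invariants are pseudotagged, which gives "⊇".

Let f be a pseudotagged invariant with underlying diagram T. Write λ = Σ_e ω_e for the weight of T, where ω_e is the fundamental weight of the leg e. Then f has weight μ = Σ_e w_eω_e for some w_e ∈ W. Applying (1) of §2 to each leg gives f = Z^{λ−μ}[T].

Choose w with wμ dominant. Then w·f = Z^{λ−wμ}[T]. The exponent Σ_e(ω_e − ww_eω_e) is a nonnegative combination of simple roots. So w·f is regular and lies in 𝒪⁺. ∎

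Parts (2) and (3) recover the flattening theorem for these surfaces. It remains to compare 𝒪⁺ with 𝒜 and 𝒰.

## 5. Cutting from the punctures to the boundary

Any set of noncrossing arcs, none of which cuts out a once-punctured monogon, extends to a regular triangulation. To see this, extend it to any triangulation and flip the loops of the self-folded triangles one at a time. Each flip replaces such a loop by an arc that is not a loop.

A *cutting system* is a family of noncrossing arcs e_p, one from each puncture p to a boundary marked point. Cutting along them gives a connected unpunctured surface Σ°. Its boundary intervals are those of Σ and two copies e_p^± of each e_p.

Extend the system to a regular triangulation of Σ. This also triangulates Σ°. Decorated local systems restrict from Σ to Σ°, and we write r for the pullback of functions. It sends each initial variable of Σ° to the corresponding variable of Σ. In particular,

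$$r(x_{e_p^+,j})=r(x_{e_p^-,j})=x_{e_p,j}.$$

Every mutation sequence for Σ° can also be performed for Σ, where it never mutates an x_{e_p,j}.

**Lemma 3.** *Let z° and z be cluster variables of Σ° and Σ obtained by the same mutation sequence. Then r(z°) is z times a monomial with nonnegative exponents in the x_{e_p,j}. In particular, r(z°) ∈ 𝒜.*

*Proof.* Regard the x_{e_p,j} as frozen. The two initial quivers then have the same mutable part. Let b^± be the rows of the extended exchange matrix of Σ° indexed by x_{e_p^±,j}. The row for x_{e_p,j} in Σ is b⁺ + b⁻. Hence r matches the exchange ratios ŷ of the two seeds.

By the separation formula [FZ, Corollary 6.3], each of z° and z has the form x^g F(ŷ)/m, with the same vector g and polynomial F. Here m is a Laurent monomial in the frozen variables. A frozen variable with row b has exponent min_d b·d in m, where d runs over the exponent vectors of F.

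The boundary variables of Σ cancel in r(z°)/z. The exponent of x_{e_p,j} in this ratio is

$$\min_d\,(b^++b^-)\cdot d-\min_d\, b^+\cdot d-\min_d\, b^-\cdot d\ \ge\ 0. \qquad ∎$$

We also need the following triangle. Let e be an arc from a puncture p to a boundary point m, and let E be a boundary interval ending at m. Let e′ be the arc that follows e and then E. The edges e, E, e′ bound a triangle. We have e′ ≠ e, since otherwise Σ would be the once-punctured monogon. So this triangle belongs to a regular triangulation. Call it a *boundary triangle at p*.

## 6. Elements of the upper cluster algebra are regular

**Lemma 4.** *Let (e_p) be a cutting system whose arcs all end at the same boundary point m. Every f ∈ 𝒰 is regular on the open subset of Y where δ and all the x_{e_p,j} are nonzero.*

*Proof.* Cutting splits m into distinct marked points m_0,…,m_h. Number the punctures so that e_p^- ends at m_{p−1} and e_p^+ ends at m_p.

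Let L° and L be the Laurent rings of the initial seeds of Σ° and Σ. Grade L° by the weights at m_1,…,m_h. All cluster variables of Σ° are homogeneous for this grading.

The ratio t_{p,j} = x_{e_p^+,j}/x_{e_p^-,j} has weight ω_{k−j} at m_p and −ω_{k−j} at m_{p−1}. By triangularity, the degrees of the t_{p,j} form a basis of the grading lattice. Therefore

$$L^\circ=L^\circ_0[t_{p,j}^{\pm1}],$$

where L°_0 is the degree zero part. The surjection r: L° → L has kernel generated by the elements t_{p,j} − 1. So it restricts to an isomorphism L°_0 → L. Let f° ∈ L°_0 be the preimage of f.

We claim that f° ∈ 𝒰(Σ°). Let C° be any cluster of Σ°, and let C be the corresponding cluster of Σ. By Lemma 3, r is defined on L_{C°} and maps it onto L_C. Thus f = r(g) for some g ∈ L_{C°}.

Multiplying the homogeneous components of g by monomials in the t_{p,j}, we may assume that g has degree zero. Write g = g_1/g_2 with g_1, g_2 ∈ L°_0 and r(g_2) ≠ 0. Then r(g_1 − f°g_2) = 0. Since r is injective on L°_0, we get f° = g ∈ L_{C°}. This proves the claim.

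By (F6a), f° is regular wherever the frozen variables of Σ° are nonzero. Pulling back gives the lemma. ∎

**Proposition 5.** *𝒰 ⊆ 𝒪[δ^{-1}].*

*Proof.* Let e be any arc from a puncture p to a boundary point m. We first show that the zero divisor of x_{e,j} on Y is prime.

In the presentation of Y, choose the path to m to be the path to p followed by e. Then x_{e,j} is the pullback of F_{(j)}∧F′_{(k−j)} along the projection

$$(F_p,F_m):Y\to(G/N)^2.$$

On (G/N)² this function cuts out a prime Schubert divisor. The projection is locally trivial with smooth irreducible fibres, so the pulled-back divisor is prime. Since units on Y are constant, two such functions have the same zero divisor only if they are proportional.

Now suppose f ∈ 𝒰 has a pole along a prime divisor D not contained in {δ = 0}. Choose a cutting system as in Lemma 4. Then D = {x_{e_p,j} = 0} for some p and j.

Let e′ be the third side of a boundary triangle containing e_p. Extend e′ to a cutting system (e′_q) whose arcs all end at one boundary point. Lemma 4 for this system shows that x_{e_p,j} is proportional to some x_{e′_q,l}.

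Comparing weights at the punctures gives q = p and l = j. But x_{e_p,j} and x_{e′,j} are distinct variables of one seed, so they are not proportional.

Hence no such D exists. Since Y is smooth, f is regular on {δ ≠ 0}. ∎

## 7. Dominant regular functions and the cluster algebra

The next proof combines the Wilson line method of [IOS] with Lemmas 2 and 3.

**Proposition 6.** *If Σ has at least two boundary marked points, then 𝒪⁺ ⊆ 𝒜.*

*Proof.* Put a base point on each boundary interval. There are at least two.

*Step 1: simple paths between distinct base points generate the fundamental groupoid.*

Remove small discs around the punctures. Cut the resulting surface into a disc along disjoint arcs avoiding the base points. Any two base points are joined by a simple path in this disc.

Fix distinct base points E and E′. Each cut appears twice on the boundary of the disc, say at b and b′. At least one of the pairs of chords {Eb, b′E′} and {Eb′, bE′} is disjoint. That pair gives a simple path from E to E′ which crosses this cut once and no other cut. These paths and the paths inside the disc generate the groupoid.

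*Step 2: every Wilson line has entries in 𝒜.*

Wilson lines are multiplicative, so by Step 1 we need only consider a simple path c between distinct intervals E and E′. Every component of Σ∖c contains a boundary marked point, because E ≠ E′. So there is a cutting system disjoint from c.

Apply (F6b) to c in the cut surface Σ°, and pull back by r. Cluster variables of Σ° map into 𝒜 by Lemma 3. Frozen variables of Σ° map to cluster or frozen variables of Σ. The variables of E and E′ remain frozen, so their inverses lie in 𝒜.

*Step 3: the Plücker coordinates of any flag, transported to any frame, lie in 𝒜.*

By Step 2, it is enough to check one path and one frame for each flag. A flag at a boundary point is standard in the frame of an adjacent interval.

For a puncture p, take a boundary triangle at p with boundary side E, and use the frame of E. The variables of the triangle are

$$\pm\, y_b\,P_{[a+1,\,a+c]}(F_p),\qquad a+b+c=k.$$

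Here y_1,…,y_{k−1} are the frozen variables of E, and y_0 = P_∅ = 1.

Setting all y_b = 1 gives the seed in (F4). Cluster variables of the triangle are homogeneous under rescaling the nonstandard flag of E, which rescales the y_b independently. So by (F4), each P_I(F_p) is, up to sign, a cluster or frozen variable of the triangle times a Laurent monomial in the y_b.

The three sides of the triangle are distinct in Σ. Mutations at its interior vertices therefore give the same variables in the triangle and in Σ. Hence P_I(F_p) ∈ 𝒜.

*Step 4.* Let f ∈ 𝒪⁺, and take the base point for Y on a boundary interval. By Lemma 2(1), f is a polynomial in monodromy entries and Plücker coordinates. Since f is G-invariant, we may evaluate this polynomial in the frame of that interval. Steps 2 and 3 give f ∈ 𝒜. ∎

**Proposition 7.** *Whenever ∂Σ ≠ ∅, we have 𝒪⁺ ⊆ 𝒰.*

*Proof.* By Proposition 6, we may assume there is exactly one boundary marked point. Glue a triangle onto the boundary loop. The resulting surface Σ′ has two boundary marked points.

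A regular triangulation of Σ extends to one of Σ′. So every seed of Σ extends to a seed of Σ′ by adding the new variables of that triangle.

An element f ∈ 𝒪⁺(Σ) pulls back to 𝒪⁺(Σ′) ⊆ 𝒜(Σ′). It is therefore Laurent in each extended seed. It also lies in the field generated by the original seed, so the added variables do not occur in its expansion. Thus f ∈ 𝒰(Σ). ∎

**Proof of Theorem A.** The torus action at the punctures preserves every L_C, so 𝒰 is graded. Let 𝒰⁺ be the sum of its dominant weight spaces. Since δ has weight zero, Propositions 5 and 7 and Lemma 2(2) give

$$\mathcal U^+=\mathcal O^+[\delta^{-1}]=\mathrm{Sk}[\delta^{-1}].$$

By (F1), W preserves 𝒰, and w·𝒰_λ = 𝒰_{wλ}. Lemma 2(3) now gives

$$\mathcal U=\sum_{w\in W}w\cdot\mathcal U^+=\mathrm{Sk}^{\bowtie}[\delta^{-1}].$$

The crossing removal relation [FP, §8.3] writes each diagram invariant as a combination of planar ones of the same weight. This gives the stated spanning set for 𝒰_{wλ}.

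Finally, suppose there are at least two boundary marked points. Proposition 6 gives 𝒰⁺ ⊆ 𝒜, and W preserves 𝒜. Hence 𝒰 ⊆ 𝒜, so the two are equal. ∎
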